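\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{claims}{\begin{enumerate}[label={\rm(\alph*)}]}{\end{enumerate}}
\newenvironment{conditions}{\begin{enumerate}[label={\rm(\roman*)}]}{\end{enumerate}}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\drop}{drop}
\DeclareMathOperator{\Col}{Col}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\sub}{\subseteq}
\newcommand{\but}{\setminus}
\newcommand{\ls}[2]{{}^{#1}#2}

\title{Semi-proper trees and the slender tree property}
\author{Claude}
\date{Autonomous unpublished manuscript}

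\begin{document}
\maketitle

\begin{abstract}
Hellsten, Hyttinen and Shelah reduced a question on potentially
isomorphic models to the existence of weakly semi-proper trees.  For
every regular $\kappa>\aleph_1$ and every bound $\lambda\geq\kappa$ on
the branching, we give a combinatorial condition that is equivalent in
ZFC both to the existence of a weakly semi-proper tree of height
$\kappa$ and to the existence of a semi-proper one.  When
$\lambda=\kappa=\kappa^{<\kappa}$, the condition is the failure of the
slender tree property.  In particular every $\kappa$-Aronszajn tree
gives rise to a semi-proper tree.

Assuming the consistency of large cardinals, we show that the
equivalence can fail at $\aleph_1$, that GCH does not provide the
trees at $\aleph_{\omega+1}$, and that the known ZFC bound $2^\kappa$
on the branching is optimal.
\end{abstract}

\section*{Introduction}

Non-isomorphic structures may become isomorphic in a generic extension
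even if the forcing is required to do very little damage.  Let
$\kappa$ be a regular uncountable cardinal.  We call a forcing notion
\emph{$\kappa$-mild} if it adds no sequences of ordinals of length
less than $\kappa$ and preserves the stationary subsets of $\kappa$.
Two structures of cardinality $\kappa$ are \emph{potentially
isomorphic} if some $\kappa$-mild forcing makes them isomorphic.  This
notion was introduced by Hellsten, Hyttinen and Shelah~\cite{HHS}.  It
strengthens the one of Nadel and Stavi~\cite{NS}, who did not ask for
stationary sets to be preserved.

A \emph{$(\lambda,\kappa)$-tree} is a tree with no branch of length
$\kappa$ in which each node has fewer than $\lambda$ immediate
successors.  We take these trees to have a root and unique limits, so
that, as in~\cite{HHS}, a $(\lambda^+,\kappa)$-tree has at most
$\lambda^{<\kappa}$ nodes.  The tree is \emph{weakly semi-proper} if
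some $\kappa$-mild forcing adds a $\kappa$-branch to it, and
\emph{semi-proper} if the tree itself is such a forcing.  By
\cite[Theorem~3]{HHS}, if $\kappa^{<\kappa}=\kappa$ then a weakly
semi-proper $(\kappa^+,\kappa)$-tree exists exactly when there are
non-isomorphic, potentially isomorphic structures of cardinality
$\kappa$.  The structures can then be taken to be models of any given
countable unstable theory.  On the existence of the trees that paper
establishes the following.

\begin{theorem}[\cite{HHS}] \label{old} \hspace{1em}
\begin{claims}
\item Under Martin's maximum no tree of height $\omega_1$ is weakly
semi-proper.
\item (Gregory) $2^{\aleph_0}<2^{\aleph_1}$ yields a semi-proper
$(\aleph_2,\aleph_1)$-tree.
\item No $(\kappa^+,\kappa)$-tree is weakly semi-proper if $\kappa$ is
weakly compact, or if $\kappa$ is the $\aleph_2$ of Mitchell's model.
\item $\mu=\theta^+=2^\theta$ yields a semi-proper
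$(\mu^{++},\mu^+)$-tree.
\item Every regular $\kappa>\aleph_1$ carries a semi-proper
$((2^\kappa)^+,\kappa)$-tree.
\end{claims}
\end{theorem}

Clause (e) also underlies Shelah's refutation of higher forcing
axioms~\cite{Sh784}.  Normal Souslin trees are semi-proper, so further
examples come from constructions that use diamond and square
principles; see \cite{BR,HRY} for recent work on Souslin and
distributive Aronszajn trees.  These results give sufficient
conditions.  Our aim is a condition that is also necessary.

By a \emph{path} in a tree we mean a downward closed chain.  For a
tree $A$ and a function $h:A\to\kappa$ put
\[D(A,h)=\{\delta\in\acc\kappa:\mbox{$A$ has a path $b$ of length
$\delta$ with $h[b]\sub\delta$}\}.\]
We say that $A$ is \emph{non-reflecting} (at $\kappa$) if it has no
$\kappa$-branch, although $D(A,h)$ contains a club for every
$h:A\to\kappa$.  If the domain of $A$ is $\kappa$, it is enough to
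test the identity function.

\begin{theorem} \label{main}
Let $\kappa>\aleph_1$ be regular and let $\lambda\geq\kappa$.  The
following are equivalent:
\begin{conditions}
\item There is a semi-proper $(\lambda^+,\kappa)$-tree.
\item There is a weakly semi-proper $(\lambda^+,\kappa)$-tree.
\item There is a tree of cardinality at most $\lambda^{<\kappa}$ that
is non-reflecting at $\kappa$.
\end{conditions}
If $\lambda=\kappa=\kappa^{<\kappa}$, they are also equivalent to:
\begin{conditions}
\setcounter{enumi}{3}
\item Some $\kappa$-slender $\kappa$-list has no cofinal branch.
\end{conditions}
\end{theorem}

The negation of (iv) is the instance $\mathrm{SP}(\kappa,\kappa,\kappa)$
of Wei\ss's slender tree property \cite{We,HS}, recalled in
Section~\ref{nonrefl}.  Thus for $\kappa=\kappa^{<\kappa}>\aleph_1$,
potential isomorphism coincides with isomorphism for structures of
cardinality $\kappa$ if and only if this principle holds.  The next
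theorem lists consequences of Theorem~\ref{main} and results showing
that it cannot be extended.

\begin{theorem} \label{more} \hspace{1em}
\begin{claims}
\item Let $\kappa>\aleph_1$ be regular.  There is a semi-proper
$(\kappa^+,\kappa)$-tree if there is a $\kappa$-Aronszajn tree, or if
$\kappa=\mu^+$ and the approachability property $\mathrm{AP}_\mu$
holds, or if $2^{<\kappa}=2^\kappa$.
\item If $\kappa$ is inaccessible but not weakly compact, there is a
semi-proper $\kappa$-Aronszajn tree.
\item The non-existence of weakly semi-proper
$(\aleph_3,\aleph_2)$-trees is equiconsistent with a weakly compact
cardinal.
\item Relative to infinitely many supercompact cardinals, {\rm GCH} is
consistent with the non-existence of weakly semi-proper
$(\aleph_{\omega+2},\aleph_{\omega+1})$-trees.
\item Relative to a supercompact cardinal, it is consistent that
$2^{\aleph_1}=\aleph_2$, that $2^{\aleph_2}$ is arbitrarily large, and
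that there is no weakly semi-proper $(2^{\aleph_2},\aleph_2)$-tree.
\item There is a semi-proper $(\aleph_2,\aleph_1)$-tree unless
$2^{\aleph_0}=2^{\aleph_1}=\aleph_2$.
\item Relative to a supercompact cardinal, it is consistent that there
is a weakly semi-proper $(\aleph_2,\aleph_1)$-tree but no semi-proper
one.
\end{claims}
\end{theorem}

Under GCH, then, a semi-proper $(\kappa^+,\kappa)$-tree exists at
every successor of a regular cardinal, and at an inaccessible cardinal
exactly when it is not weakly compact.  At successors of singular
cardinals both outcomes are consistent.  Clause (e) shows that
$(2^\kappa)^+$ cannot be lowered to $2^\kappa$ in
Theorem~\ref{old}(e), however large $2^\kappa$ is, and (g) shows that
$\kappa>\aleph_1$ is needed in Theorem~\ref{main}.  At successor
cardinals our trees may have levels of size $\kappa$, so they do not
settle the conjecture on distributive Aronszajn trees recorded
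in~\cite{BR}.

Theorem~\ref{main} and clauses (a)--(c) are proved in
Sections~\ref{nonrefl} and~\ref{construction}.  Clauses (d) and (e)
are proved in Section~\ref{consistency}, and (f) and (g) in
Section~\ref{omegaone}.  Clause (f) is only an application of a
classical argument from~\cite{FMS}.  The other borrowed ideas are
credited where they are used.

\section{Preliminaries and notation} \label{prelim}

Throughout, $\kappa$ is regular and uncountable.  For a set $C$ of
ordinals, $\acc C$ consists of the $\alpha\in C$ with
$\sup(C\cap\alpha)=\alpha>0$, and $\nacc C=C\but\acc C$.  We write
$S^\kappa_\nu$ for the set of ordinals below $\kappa$ of cofinality
$\nu$, and
\[\drop(C,E)=\{\sup(E\cap\alpha):\alpha\in C,\ \alpha>\min E\}.\]
The length of a sequence $t$ is $\lh t$.  The tree \emph{generated} by
a set of sequences consists of all their initial segments.  Every
$(\lambda^+,\kappa)$-tree is isomorphic to a subtree of
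$\ls{<\kappa}{\lambda}$.  In a tree used as a forcing notion, higher
nodes are stronger.

A \emph{$\square(\kappa)$-sequence} is a sequence
$(C_\alpha:\alpha\in\acc\kappa)$ such that $C_\alpha$ is club in
$\alpha$, $C_\beta=C_\alpha\cap\beta$ for $\beta\in\acc C_\alpha$, and
there is no \emph{thread}, that is, no club $D\sub\kappa$ with
$C_\alpha=D\cap\alpha$ for all $\alpha\in\acc D$.

\begin{lemma} \label{criterion}
Let $T$ be a tree of height at most $\kappa$ and let
$\gamma:T\to\kappa$ be unbounded above every node.  Suppose that
whenever $S\sub\kappa$ is stationary and $t$ forces $\dot C$ to be
closed and unbounded in $\kappa$, some extension of $t$ forces
$\dot C\cap S\neq\varnothing$.  Then $T$ is $\kappa$-mild and its
generic filter is a $\kappa$-branch.
\end{lemma}

\begin{proof}
Suppose that $\kappa$ has cofinality $\nu<\kappa$ in the extension.
Take there a continuous increasing cofinal $\nu$-sequence whose terms
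at non-limit indices are successor ordinals.  Its range is closed and
misses $(S^\kappa_\nu)^V$, contrary to the hypothesis.  So $\kappa$
remains regular, and stationary sets are preserved.  The generic
filter is a path on which $\gamma$ is unbounded, so it has length
$\kappa$.  Each term of a sequence of fewer than $\kappa$ ordinals is
decided by a node on this path, and by regularity one node decides
them all.
\end{proof}

\begin{lemma} \label{coding} \hspace{1em}
\begin{claims}
\item If $\lambda\geq\kappa$ and there is a semi-proper
$((\lambda^{<\kappa})^+,\kappa)$-tree, then there is a semi-proper
$(\lambda^+,\kappa)$-tree.
\item If there are a semi-proper $(\kappa^+,\kappa)$-tree and a
$\kappa$-Aronszajn tree, then there is a semi-proper
$(\kappa,\kappa)$-tree.
\end{claims}
\end{lemma}

\begin{proof}
Let $T\sub\ls{<\kappa}{X}$ be semi-proper.  Suppose that
$(w_x:x\in X)$ are non-empty sequences of length less than $\kappa$,
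none an initial segment of another, and that the tree $W$ they
generate has no $\kappa$-branch.  Code $t\in T$ by the concatenation
of the words $w_{t(\xi)}$, $\xi<\lh t$, and let $T'$ be generated by
the codes.  Codes can be parsed uniquely from the left.  Hence $T$ is
isomorphic to a dense subset of $T'$, and each node of $T'$ has no
more immediate successors than some node of $W$.  When a
$\kappa$-branch of $T'$ is parsed, every word that is begun is
completed, because $W$ has no $\kappa$-branch.  By regularity there
are $\kappa$ many words, which gives a $\kappa$-branch of $T$.  So
$T'$ has no $\kappa$-branch and is semi-proper.

For (a) take $X=\ls{<\kappa}{\lambda}$ and $w_x=(\lh x)^\frown x$.
For (b) take $X=\kappa$, and let $w_\alpha$ enumerate a path of length
$\alpha$ in the Aronszajn tree, followed by a new symbol.
\end{proof}

\section{Non-reflecting trees} \label{nonrefl}

The first lemma extends \cite[Lemma~1]{HHS} to trees of any size.

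\begin{lemma} \label{necessary}
Every weakly semi-proper tree is non-reflecting.
\end{lemma}

\begin{proof}
Let $h:T\to\kappa$, and let $B$ be a $\kappa$-branch of $T$ in a
$\kappa$-mild extension.  For club many $\delta$ the function $h$ maps
the first $\delta$ nodes of $B$ into $\delta$.  These nodes are the
predecessors of a single node, so they form a path in $V$.  Thus
$\kappa\but D(T,h)^V$ is non-stationary in the extension, and
therefore in $V$.
\end{proof}

Recall that $\mathrm{AP}_\mu$ asserts the existence of bounded subsets
$a_\alpha$ of $\mu^+$, for $\alpha<\mu^+$, such that club many
$\delta<\mu^+$ have a cofinal subset $a$ of order type $\cf\delta$
with $\{a\cap\beta:\beta<\delta\}\sub\{a_\alpha:\alpha<\delta\}$.

\begin{lemma} \label{examples} \hspace{1em}
\begin{claims}
\item Every $\kappa$-Aronszajn tree is non-reflecting.
\item If $\kappa=\mu^+$ and $\mathrm{AP}_\mu$ holds, there is a
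non-reflecting tree of cardinality at most $\kappa^{<\kappa}$.
\item There is a non-reflecting tree of cardinality $2^\kappa$.
\end{claims}
\end{lemma}

\begin{proof}
(a) For club many $\delta$, a given $h$ maps all nodes of height less
than $\delta$ into $\delta$.  The predecessors of any node of height
$\delta$ then form the required path.

(b) Let $A$ be the tree of injective sequences of elements of
$\mu\times\mu$.  It has no $\kappa$-branch.  Fix injections
$e_\beta:\beta\to\mu$ for $\beta<\kappa$.  For $a\sub\kappa$ of order
type at most $\mu$ define $t_a\in A$ of length $\sup a$ by
\[t_a(\xi)=(\ot(a\cap\beta),e_\beta(\xi)),\qquad\mbox{where }
\beta=\min(a\but(\xi+1)).\]
Then $t_a\rest\beta=t_{a\cap(\beta+1)}$ for $\beta\in a$.  Given $h$,
choose $g:\kappa\to\kappa$ so that $g(\alpha)$ bounds $h$ on the
initial segments of $t_{a_\alpha}$ whenever this node is defined.  If
$\delta$ is closed under $g$ and has a subset $a$ as in
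$\mathrm{AP}_\mu$, the proper initial segments of $t_a$ witness that
$\delta\in D(A,h)$.

(c) Let $A$ consist of the empty sequence and the sequences $t$ of
length less than $\kappa$ with the following properties: $t(0)$ is a
stationary subset of $\acc\kappa$, the other terms are ordinals below
$\kappa$, and no $\delta\in t(0)\cap\lh t$ satisfies $t(\xi)<\delta$
for all $0<\xi<\delta$.  There is no $\kappa$-branch.  Given $h$ and a
stationary $S\sub\acc\kappa$ with $\min S>h(\varnothing)$, put
$t(0)=S$ and $t(\xi)=h(t\rest\xi)$ for as long as $t\rest\xi\in A$.
The recursion must halt, and the $\delta\in S$ that makes it halt lies
in $D(A,h)$.  So $D(A,h)$ meets every stationary set.
\end{proof}

A \emph{$\kappa$-list} is a sequence $(d_\alpha:\alpha<\kappa)$ with
$d_\alpha\in\ls{\alpha}{2}$.  A \emph{cofinal branch} of the list is a
$\kappa$-branch of the tree that it generates.  The list is
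\emph{$\kappa$-slender} if, for large regular $\chi$ and club many
$M\prec H_\chi$ of size less than $\kappa$ with
$\delta=M\cap\kappa\in\kappa$, all proper initial segments of
$d_\delta$ belong to $M$.

\begin{lemma} \label{slender}
There is a non-reflecting tree of cardinality $\kappa$ if and only if
some $\kappa$-slender $\kappa$-list has no cofinal branch.
\end{lemma}

\begin{proof}
The tree generated by such a list is non-reflecting, as one sees by
considering models $M$ that contain $h$.

Conversely let $A$ be non-reflecting with domain $\kappa$.  Then
$\kappa$ is not weakly compact, since otherwise $\Pi^1_1$-reflection
would give stationarily many $\delta$ that include no chain of $A$ of
order type $\delta$.  If $\kappa$ is inaccessible, it follows that some
$\kappa$-list has no cofinal branch, and at an inaccessible cardinal
every list is slender.

Otherwise fix $\nu<\kappa$ and distinct $w_x\in\ls{\nu}{2}$ for
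$x<\kappa$.  Code a path of $A$ by concatenating the words attached to
its nodes.  The codes generate a tree $A'$ of height $\kappa$ with no
$\kappa$-branch.  If $\delta\in D(A,\id)$ and $\nu\cdot\delta=\delta$,
let $d_\delta$ be the code of a path witnessing this.  For other
$\alpha$ let $d_\alpha$ be any node of $A'$ of length $\alpha$.  This
list has no cofinal branch.  For club many $\delta$, each proper
initial segment of $d_\delta$ is definable from $A$,
$(w_x:x<\kappa)$ and two ordinals below $\delta$.  So the list is
$\kappa$-slender.
\end{proof}

\section{From non-reflecting to semi-proper trees} \label{construction}

This section contains the main implication of Theorem~\ref{main}.

\begin{proposition} \label{sufficient}
Let $\kappa>\aleph_1$ be regular and $\lambda\geq\kappa$.  If there is
a non-reflecting tree of cardinality at most $\lambda^{<\kappa}$, then
there is a semi-proper $(\lambda^+,\kappa)$-tree.
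\end{proposition}

The plan of using two trees comes from \cite{HHS} and \cite{Sh784}.
The first tree consists of approximations to a square sequence, and if
it has a $\kappa$-branch, that branch is used to build the second.  In
those papers threads are excluded by attaching stationary sets to the
approximations, which costs $2^\kappa$ choices.  We attach paths of
the given non-reflecting tree instead.  We then show that an arbitrary
$\square(\kappa)$-sequence suffices for the second tree.

\subsection*{The first tree}

Fix a non-reflecting tree $A$ with $|A|\leq\lambda^{<\kappa}$.  It has
paths of every length less than $\kappa$, and at most
$\lambda^{<\kappa}$ paths in all.  A \emph{condition} is a sequence
$p=(p(\alpha):\alpha\leq\gamma(p))$ with $\gamma(p)<\kappa$, where
$p(\alpha)=0$ for $\alpha\notin\acc\kappa$, and for
$\alpha\in\acc\kappa$ the term $p(\alpha)$ is a pair
$(C_\alpha,t_\alpha)$ such that
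\begin{enumerate}[label=(Q\arabic*),leftmargin=4em]
\item $C_\alpha$ is club in $\alpha$ and $t_\alpha$ is a path in $A$
of length $\ot C_\alpha$;
\item if $\beta\in\acc C_\alpha$, then $C_\beta=C_\alpha\cap\beta$ and
$t_\beta$ is an initial segment of $t_\alpha$.
\end{enumerate}
Let $Q$ be the tree generated by the conditions.  Each node has at
most $\lambda^{<\kappa}$ immediate successors.

\begin{lemma} \label{Qmild}
$Q$ is $\kappa$-mild and its generic filter is a $\kappa$-branch.
\end{lemma}

\begin{proof}
Let $p$ be a condition, let $\gamma=\gamma(p)$, and let $b$ be a path
of length $\varepsilon$.  We can extend $p$ up to $\gamma+\varepsilon$
by putting $C_{\gamma+\beta}=\{\gamma+\xi:\xi<\beta\}$ and
$t_{\gamma+\beta}=b\rest\beta$ for non-zero limit
$\beta\leq\varepsilon$.  So every node has arbitrarily long
extensions.

To apply Lemma~\ref{criterion}, let $S$ be stationary and let $p$
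force that $\dot C$ is club.  We define a condition $p_t$ for
\emph{every} path $t$ of $A$, by recursion on its length, so that
$p_t$ properly extends $p_s$ whenever $s$ is a proper initial segment
of $t$.  Let $p_\varnothing=p$.  If $t$ is obtained by adding one node
to $s$, let $p_t$ be an extension of $p_s$ which forces that $\dot C$
meets the interval $(\gamma(p_s),\gamma(p_t))$.  If $t$ has limit
length $\varepsilon$, put
\[C=\{\gamma(p_{t\rest\xi}):\xi<\varepsilon\},\qquad
p_t=\Bigl(\bigcup_{\xi<\varepsilon}p_{t\rest\xi}\Bigr)
\cup\{(\sup C,(C,t))\}.\]
The map $\xi\mapsto\gamma(p_{t\rest\xi})$ is increasing and
continuous, which gives (Q1).  The accumulation points of $C$ are the
ordinals $\gamma(p_{t\rest\xi})$ for limit $\xi$, where the same
recipe was used, and this gives (Q2).  So $p_t$ is a condition, and it
forces $\gamma(p_t)\in\dot C$.

For $x\in A$ let $h(x)=\gamma(p_t)$, where $t$ is the path whose last
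node is $x$.  Since $A$ is non-reflecting there are $\delta\in S$ and
a path $b$ of length $\delta$ with $h[b]\sub\delta$.  Then
$\xi\leq\gamma(p_{b\rest\xi})<\delta$ for all $\xi<\delta$.  Hence
$\gamma(p_b)=\delta$, and $p_b$ forces $\delta\in\dot C\cap S$.
\end{proof}

If $Q$ has no $\kappa$-branch, it is semi-proper, and
Lemma~\ref{coding}(a) completes the proof of
Proposition~\ref{sufficient}.  Otherwise a $\kappa$-branch gives pairs
$(C_\alpha,t_\alpha)$ satisfying (Q1) and (Q2) for all
$\alpha\in\acc\kappa$.  If $D$ were a thread, then
$\bigcup_{\alpha\in\acc D}t_\alpha$ would be a $\kappa$-branch of $A$.
So $(C_\alpha:\alpha\in\acc\kappa)$ is a $\square(\kappa)$-sequence.

\subsection*{The second tree}

It remains to build a semi-proper $(\kappa^+,\kappa)$-tree from a
$\square(\kappa)$-sequence $(C_\alpha:\alpha\in\acc\kappa)$, for
$\kappa>\aleph_1$.  The following lemma is a known application of
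Shelah's club guessing method~\cite{Shg}; see \cite{BR} for more
general forms.  We include the short proof.

\begin{lemma} \label{guess}
There are a club $E\sub\kappa$ and sets $c_\delta$, for
$\delta\in\acc E$, such that:
\begin{claims}
\item $c_\delta$ is club in $\delta$, and if $\beta\in\acc c_\delta$
then $\beta\in\acc E$ and $c_\beta=c_\delta\cap\beta$.
\item For every club $F\sub\kappa$, the set $(F\cap\delta)\but
c_\delta$ is unbounded in $\delta$ for all but non-stationarily many
$\delta\in\acc E$.
\item For every club $F\sub\kappa$ there is $\delta\in\acc E$ such
that $F\cap\nacc c_\delta$ is unbounded in $\delta$.
\end{claims}
\end{lemma}

\begin{proof}
First, the sets $C_\delta$ satisfy (b).  Otherwise Fodor's lemma gives
a final segment $F'$ of a club such that $F'\cap\delta\sub C_\delta$
for stationarily many $\delta$.  For $\beta<\alpha$ in $\acc F'$, any
such $\delta>\alpha$ shows that $C_\beta=C_\alpha\cap\beta$.  Then
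$\bigcup_{\alpha\in\acc F'}C_\alpha$ is a thread.

Let $E$ be any club and put $c_\delta=\drop(C_\delta,E)$ for
$\delta\in\acc E$.  This is a club in $\delta$ with
$\acc c_\delta\sub\acc C_\delta\cap\acc E$, and (a) follows from the
coherence of the $C_\delta$.  If a final segment of $F\cap\delta$ lies
in $c_\delta$, then a final segment of $\acc F\cap\delta$ lies in
$C_\delta$.  So (b) holds too.

Suppose that (c) fails for every $E$.  Then there are clubs
$E_0\supseteq E_1\supseteq\cdots$ such that
$E_{n+1}\cap\nacc\drop(C_\delta,E_n)$ is bounded in $\delta$ for all
$n$ and all $\delta\in\acc E_n$.  Let $F=\bigcap_nE_n$.  As
$\kappa>\aleph_1$, we can pick $\delta\in\acc F$ of cofinality
$\omega_1$ with $(F\cap\delta)\but C_\delta$ unbounded in $\delta$.
Pick $\eta$ in this set above $\min C_\delta$ and above the countably
many bounds.  Let $\alpha=\min(C_\delta\but\eta)$ and
$\beta_n=\sup(E_n\cap\alpha)$.  Then
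$\beta_n\geq\eta>\max(C_\delta\cap\alpha)$, so
$\beta_n\in\nacc\drop(C_\delta,E_n)$ and therefore
$\beta_n\notin E_{n+1}$.  Thus $\beta_{n+1}<\beta_n$ for all $n$,
which is impossible.
\end{proof}

Now a \emph{condition} is a non-empty closed bounded set
$d\sub\kappa$ such that $d\cap\nacc c_\delta$ is bounded in $\delta$
for every $\delta\in\acc E$.  Conditions are ordered by end extension.
Let $R$ be the tree generated by their increasing enumerations.  By
Lemma~\ref{guess}(c) it is a $(\kappa^+,\kappa)$-tree.  Adding any
ordinal on top of a condition gives a condition.

\begin{lemma} \label{Rmild}
$R$ is semi-proper.
\end{lemma}

\begin{proof}
We use Lemma~\ref{criterion}, with $\gamma$ the supremum of the range
of a node.  Let $d_0$ force that $\dot C$ is club, and let $S$ be
stationary.  We may assume that $S\sub\acc E$ and $\min S>\max d_0$.
For each $d$ extending $d_0$ and each $\rho>\max d$, fix a condition
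$e(d,\rho)$ that extends $d\cup\{\rho+1\}$ and forces $\dot C$ to meet
the interval $(\rho,\max e(d,\rho))$.

For $\delta\in\acc E$ above $\max d_0$ we define a sequence of
conditions $d_0,d_1,\ldots$, called the \emph{$\delta$-run}.  Given
$d_i$, let $\rho_i$ be the least $\rho\in c_\delta$ such that
\begin{equation} \label{fits}
\max d_i<\rho\quad\mbox{and}\quad
\max e(d_i,\rho)<\min(c_\delta\but(\rho+1)),
\end{equation}
and put $d_{i+1}=e(d_i,\rho_i)$.  If there is no such $\rho$, the run
\emph{fails} at $d_i$.  At a limit stage $i$ let
$\beta=\sup_{j<i}\max d_j$ and $d_i=\bigcup_{j<i}d_j\cup\{\beta\}$.
If $\beta=\delta$, the run \emph{succeeds} at $d_i$.

We check that at a limit stage $d_i$ is a condition.  Only the
requirement for $\beta$ needs attention.  As
$\beta=\sup_{j<i}\rho_j$, either $\beta=\delta$ or
$\beta\in\acc c_\delta$, and so $c_\beta=c_\delta\cap\beta$.  By
(\ref{fits}), the ordinals added at successor stages lie outside
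$c_\delta$.  Those added at earlier limit stages lie in
$\acc c_\delta$.  Hence $d_i\cap\nacc c_\beta\sub d_0$, as required.
Also $d_i$ forces $\beta\in\dot C$.  It is therefore enough to show
that the $\delta$-run succeeds for some $\delta\in S$.

Suppose that for each $\delta\in S$ the run fails, at a condition
$d^\delta$.  At a limit stage $i$ of the $\delta$-run, with $\beta$ as
above, the equality $c_\beta=c_\delta\cap\beta$ shows by induction
that the $\beta$-run makes the same choices and succeeds at $d_i$.  So
$d_i$ is determined by $\beta$ alone.  It follows that $d^\delta$ is
determined by finitely many ordinals below $\delta$: the $\beta$ of
the last limit stage, if there is one, and the finitely many $\rho_i$
chosen afterwards.  By Fodor's lemma there are a stationary
$S'\sub S$ and a condition $d$ such that $d^\delta=d$ for all
$\delta\in S'$.

Let $F$ be the club of ordinals closed under
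$\rho\mapsto\max e(d,\rho)$.  By Lemma~\ref{guess}(b) there are
$\delta\in S'$ and $\eta\in(F\cap\delta)\but c_\delta$ such that
$c_\delta$ meets the interval $(\max d,\eta)$.  Since $c_\delta$ is
closed, $\rho=\max(c_\delta\cap\eta)$ exists, and
\[\max d<\rho,\qquad
\max e(d,\rho)<\eta<\min(c_\delta\but(\rho+1)).\]
So the $\delta$-run does not fail at $d$, a contradiction.
\end{proof}

This proves Proposition~\ref{sufficient}.  Together with
Lemmas~\ref{necessary} and~\ref{slender} it gives Theorem~\ref{main}.

Theorem~\ref{more}(a) now follows from Lemma~\ref{examples}, taking
$\lambda=\kappa$.  (Taking $\lambda=2^\kappa$ recovers
Theorem~\ref{old}(e).)  If $\kappa$ is inaccessible and not weakly
compact, there is a $\kappa$-Aronszajn tree, so (a) and
Lemma~\ref{coding}(b) give a semi-proper $(\kappa,\kappa)$-tree.  By
inaccessibility and unique limits its levels have size less than
$\kappa$, which proves (b).  Finally, if there is no weakly
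semi-proper $(\aleph_3,\aleph_2)$-tree, then $\aleph_2$ has the tree
property by (a), and is weakly compact in $L$ by Silver's theorem
(see~\cite{Mi}).  With Theorem~\ref{old}(c) this proves (c).

\section{Two consistency results} \label{consistency}

By Lemma~\ref{necessary}, weakly semi-proper trees can be excluded by
excluding non-reflecting trees.

\subsection*{The successor of a singular cardinal}

Hachtman and Sinapova~\cite{HS} proved that if $\mu$ is the limit of
$\omega$ many supercompact cardinals, then every $\mu^+$-slender
$\mu^+$-list has a cofinal branch.  Since $2^\mu=\mu^+$ in this case,
Theorem~\ref{main} shows that no $(\mu^{++},\mu^+)$-tree is weakly
semi-proper.  To reach $\aleph_{\omega+1}$ we adapt the argument for
the tree property due to Magidor and Shelah~\cite{MS} and
Neeman~\cite{Ne}, in the form given in~\cite{HM}.

A \emph{narrow system} of height $\kappa$ consists of an unbounded
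$I\sub\kappa$, sets $Y_\alpha$ for $\alpha\in I$, and a family of
transitive relations on $\bigcup_{\alpha\in I}\{\alpha\}\times
Y_\alpha$, subject to the following requirements.  The sizes of the
family and of the $Y_\alpha$ are bounded by some $\nu$ with
$\nu^+<\kappa$.  Each relation strictly raises the first coordinate,
and linearly orders the predecessors of any point.  Any two levels
contain points that are connected by one of the relations.

\begin{lemma}[{\cite{Ne}; see \cite[Section~4.1]{HM}}] \label{nsp}
Let $(\kappa_n:n<\omega)$ be an increasing sequence of Laver
indestructible supercompact cardinals, and let
$\kappa=(\sup_n\kappa_n)^+$.  After forcing with the full product
$\prod_n\Col(\kappa_n,{<}\kappa_{n+1})$, in every narrow system of
height $\kappa$ some relation has a chain of size $\kappa$.
\end{lemma}

\begin{proposition}
Relative to infinitely many supercompact cardinals, it is consistent
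that {\rm GCH} holds and no tree of cardinality $\aleph_{\omega+1}$ is
non-reflecting at $\aleph_{\omega+1}$.
\end{proposition}

\begin{proof}
Let $\mu=\sup_n\kappa_n$.  We may assume that GCH holds from $\mu$ on.
Work in the extension $W$ given by Lemma~\ref{nsp}.  There $\kappa_0$
is supercompact, $\mu=\kappa_0^{+\omega}$, $\kappa=\mu^+$, and GCH
holds from $\kappa_0$ on.  Let $Z$ be the set of strong limit
cardinals $\rho<\kappa_0$ of cofinality $\omega$ with $2^\rho=\rho^+$.
For $\rho\in Z$ the forcing
\[L_\rho=\Col(\omega,\rho)\times\Col(\rho^+,{<}\kappa_0)\]
makes GCH true and $\kappa=\aleph_{\omega+1}$.  Suppose that no
$L_\rho$ gives the required model.  By homogeneity there is, for each
$\rho\in Z$, an $L_\rho$-name $\dot A_\rho$ for a non-reflecting tree
with domain $\kappa$.  As $|Z|$ and $|L_\rho|$ are less than $\kappa$,
there is one club $D\in W$ such that each $L_\rho$ forces
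$D\sub D(\dot A_\rho,\id)$.  For $\beta<\kappa$ write
$\beta=\bigcup_nX_{\beta,n}$ with $|X_{\beta,n}|\leq\kappa_n$.

Let $j:W\to N$ witness that $\kappa_0$ is $\kappa$-supercompact, and
let $\delta=\sup j[\kappa]$.  Then $\mu\in j(Z)$ and $\delta\in j(D)$.
So in $N$ the forcing
$j(L)_\mu=\Col(\omega,\mu)\times\Col(\kappa,{<}j(\kappa_0))$ has a
name $\dot b$ for a path of length $\delta$ in $j(\dot A)_\mu$ that
consists of ordinals below $\delta$.  The second factor is
${<}\kappa$-closed in $W$.  We can therefore choose conditions
$(p_\alpha,q_\alpha)$, for $\alpha<\kappa$, with the $q_\alpha$
decreasing, such that $(p_\alpha,q_\alpha)$ forces some
$x_\alpha<\delta$ to be the node of $\dot b$ of height $j(\alpha)$.
Choose $\beta_\alpha<\kappa$ and $n_\alpha<\omega$ with
$x_\alpha\in j(X_{\beta_\alpha,n_\alpha})$.  On some unbounded
$I\sub\kappa$ both $p_\alpha$ and $n_\alpha$ are constant, say
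$n_\alpha=n$.

Put $Y_\alpha=X_{\beta_\alpha,n}$ for $\alpha\in I$.  For $\rho\in Z$
and $r\in L_\rho$, let $(\alpha,x)<_{\rho,r}(\alpha',x')$ mean that
$r$ forces $x$ to lie below $x'$ in $\dot A_\rho$, at heights $\alpha$
and $\alpha'$.  If $\alpha<\alpha'$ are in $I$, then in $N$ the
objects $\mu$, $(p_{\alpha'},q_{\alpha'})$, $x_\alpha$ and
$x_{\alpha'}$ connect the levels $j(\alpha)$ and $j(\alpha')$.  By
elementarity some $<_{\rho,r}$ connects the levels $\alpha$ and
$\alpha'$.  So we have a narrow system.  By Lemma~\ref{nsp} some
$<_{\rho,r}$ has a chain of size $\kappa$.  Then $r$ forces that
$\dot A_\rho$ has a $\kappa$-branch, a contradiction.
\end{proof}

Under GCH an $(\aleph_{\omega+2},\aleph_{\omega+1})$-tree has at most
$\aleph_{\omega+1}$ nodes, so Theorem~\ref{more}(d) follows.

\subsection*{The bound $2^\kappa$}

Assume $\kappa^{<\kappa}=\kappa$.  A subset of $\ls{\kappa}{2}$ is
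\emph{analytic} if it is the projection of the set of
$\kappa$-branches of a subtree of $\ls{<\kappa}{(2\times\kappa)}$.
Equivalently, it is $\Sigma_1$-definable with parameters over
$H_{\kappa^+}$ (see~\cite{Lu}).  We identify pairs of elements of
$\ls{\kappa}{2}$, and subsets of a fixed set of size $\kappa$, with
elements of $\ls{\kappa}{2}$.  The next two lemmas use ideas of Mekler
and V\"a\"an\"anen~\cite{MV} and of L\"ucke~\cite{Lu}.  The forcing in
the second is a variant of L\"ucke's coding by Kurepa trees.

\begin{lemma} \label{shrink}
Suppose that $\kappa^{<\kappa}=\kappa$ and that every subset of
$\ls{\kappa}{2}$ of size less than $2^\kappa$ is analytic.  If there
is a non-reflecting tree of size less than $2^\kappa$, there is one of
size $\kappa$.
\end{lemma}

\begin{proof}
Let $A$ be the given tree, and choose distinct $x_t\in\ls{\kappa}{2}$
for $t\in A$.  The set $\{(x_s,x_t):s<_At\}$ is the projection of the
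set of $\kappa$-branches of a tree $K$ of triples.  For $s<_At$ choose
$w_{st}$ so that $(x_s,x_t,w_{st})$ is such a branch.

Let the nodes of height $\alpha$ of a tree $B$ be the pairs
$((a_i)_{i<\alpha},(v_{ij})_{i<j<\alpha})$ in which all $a_i$ and
$v_{ij}$ have length $\alpha$ and $(a_i,a_j,v_{ij})\in K$.  Order them
by restricting both the indices and the sequences.  Then
$|B|\leq\kappa$.  A $\kappa$-branch of $B$ would give a chain of
length $\kappa$ in $A$, so there is none.  If $t\in A$ has
predecessors $(t_i:i<\alpha)$, put
\[f(t)=((x_{t_i}\rest\alpha)_{i<\alpha},
(w_{t_it_j}\rest\alpha)_{i<j<\alpha}).\]
The map $f:A\to B$ preserves heights and order.  Hence
$D(A,h\circ f)\sub D(B,h)$ for all $h:B\to\kappa$, and $B$ is
non-reflecting.
\end{proof}

\begin{lemma} \label{analytic}
Suppose that $\kappa^{<\kappa}=\kappa$ and
$2^\kappa=\theta=\theta^{<\theta}$.  There is a ${<}\kappa$-directed
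closed $\kappa^+$-cc forcing which keeps $2^\kappa=\theta$ and makes
every subset of $\ls{\kappa}{2}$ of size less than $\theta$ analytic.
\end{lemma}

\begin{proof}
Fix $\pi:\kappa\to\kappa$ taking each value unboundedly often.  Let
$X=\{x_i:i<\theta\}\sub\ls{\kappa}{2}$, with repetitions allowed.
Apart from a trivial condition, the forcing $K(X)$ consists of the
pairs $(\alpha,g)$ where $\alpha<\kappa$ and $g$ maps a non-empty
subset of $\theta$ of size less than $\kappa$ into $\ls{\alpha}{2}$.
We let $(\alpha',g')$ extend $(\alpha,g)$ if $\alpha\leq\alpha'$,
$\dom g\sub\dom g'$, and
\begin{enumerate}[label=(K\arabic*),leftmargin=4em]
\item for $i\in\dom g$, $g'(i)$ extends $g(i)$ and agrees with
$x_i\circ\pi$ on $[\alpha,\alpha')$;
\item for $i\in\dom g'$, $g'(i)\rest\alpha\in\ran g$.
\end{enumerate}
A directed set of fewer than $\kappa$ conditions has a greatest lower
bound, obtained by taking the union of the values at each index.  One
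can always increase $\alpha$, and add any index to $\dom g$ by giving
it a value from $\ran g$.  So the generic filter gives
$y_i\in\ls{\kappa}{2}$, for $i<\theta$, such that $y_i$ eventually
agrees with $x_i\circ\pi$.  Let $K_X$ be the tree of proper initial
segments of the $y_i$.  By (K2), a condition $(\alpha,g)$ forces that
level $\alpha$ of $K_X$ is $\ran g$.

Iterate these forcings for $\theta$ steps with supports of size less
than $\kappa$.  The iteration is ${<}\kappa$-directed closed.  Call a
condition \emph{flat} if all its coordinates are canonical names of
pairs from the ground model.  Flat conditions are dense: choose a
decreasing $\omega$-sequence in which each term decides all
coordinates of the previous one, and take unions coordinatewise.  By
the $\Delta$-system lemma, among $\kappa^+$ flat conditions there are
two whose pairs $(\alpha,g)$ and $(\alpha',g')$, at each common
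coordinate, satisfy $\alpha=\alpha'$, $\ran g=\ran g'$, and agree on
$\dom g\cap\dom g'$.  These two are compatible.  So the iteration is
$\kappa^+$-cc and has a dense set of size $\theta$.  Thus
$2^\kappa=\theta$ is preserved, and by bookkeeping we can arrange that
every non-empty $X\sub\ls{\kappa}{2}$ of size less than $\theta$ in
the final model is treated at some stage.

Let $X$ be treated at stage $\xi$.  We claim that in the final model
the $y_i$ are the only $\kappa$-branches of $K_X$.  Suppose that $p_0$
forces $\dot z$ to be another one.  We may assume that $p_0$ is flat
and non-trivial at $\xi$.  Using closure, choose decreasing flat
conditions $p_n$, with $p_n(\xi)=(\alpha_n,g_n)$, such that $p_{n+1}$
forces $\dot z\rest\alpha_{n+1}\neq g_{n+1}(i)$ for all
$i\in\dom g_n$.  Their coordinatewise union has a pair $(\alpha,g)$ at
$\xi$ and forces $\dot z\rest\alpha\notin\ran g$.  This contradicts
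$\dot z\rest\alpha\in K_X$.

Hence $x\in X$ if and only if some $\kappa$-branch of $K_X$ eventually
agrees with $x\circ\pi$.  This is a $\Sigma_1$ definition.
\end{proof}

We need the following properties of Mitchell's forcing $M$ for an
inaccessible $\kappa$ (see \cite{Mi,Ab}); they require no assumption
on cardinal arithmetic.  The forcing is a $\kappa$-Knaster subset of
$V_\kappa$, and it forces $2^{\aleph_0}=2^{\aleph_1}=\kappa=\aleph_2$.
For inaccessible $\alpha<\kappa$, the set $M_\alpha=M\cap V_\alpha$ is
a complete suborder, and an $\alpha$-sequence of ordinals in $V^M$
belongs to $V^{M_\alpha}$ if all its proper initial segments do.  As
$M\times M$ is $\kappa$-cc, $M$ adds no new $\kappa$-branches to trees
in $V$ (see~\cite{Un}).

\begin{proposition} \label{optimal}
Let $\kappa$ be a Laver indestructible supercompact cardinal.  Suppose
that $\theta=\theta^{<\theta}>\kappa$ and that
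$\lambda^{<\kappa}<\theta$ for all $\lambda<\theta$.  Then in some
generic extension $\kappa=\aleph_2=2^{\aleph_1}$, $2^\kappa=\theta$,
and there is no weakly semi-proper $(\theta,\kappa)$-tree.
\end{proposition}

\begin{proof}
Add $\theta$ Cohen subsets of $\kappa$, and then force as in
Lemma~\ref{analytic}.  Call the resulting model $V$.  In it $\kappa$
is still supercompact, and in particular weakly compact.  Let $G$ be
$M$-generic over $V$.  In $V[G]$ we have $\kappa^{<\kappa}=\kappa$,
$2^\kappa=\theta$, and $\lambda^{<\kappa}<\theta$ for
$\lambda<\theta$.  Since $\theta$ is regular, an induction on levels
shows that every $(\theta,\kappa)$-tree has fewer than $\theta$ nodes.
By Lemmas~\ref{necessary} and~\ref{shrink}, two things remain to be
checked in $V[G]$.

First, every $X\sub\ls{\kappa}{2}$ of size less than $\theta$ is
analytic.  Indeed, $X=\{\sigma^G:\sigma\in\Sigma\}$ for some
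$\Sigma\in V$ consisting of fewer than $\theta$ nice names, each a
subset of $\kappa\times M$.  In $V$ the set $\Sigma$ is the projection
of the $\kappa$-branches of a tree $K$.  This stays true in $V[G]$,
where $K$ has no new $\kappa$-branches.  So $X$ is
$\Sigma_1$-definable from $K$, $M$ and $G$.

Second, no tree $A$ with domain $\kappa$ is non-reflecting.  This is
the argument of \cite[Proposition~1]{HHS}.  Let $\dot A\sub V_\kappa$
be a nice name for $A$, forced to have no $\kappa$-branch.  By the
$\kappa$-cc and $\Pi^1_1$-reflection there is a stationary set $S$ of
inaccessible $\alpha$ such that $\alpha$ is forced to be downward
closed in $\dot A$, the restriction of $\dot A$ to $\alpha$ is named
by the $M_\alpha$-name $\dot A\cap V_\alpha$, and $M_\alpha$ forces
that this restriction has no $\alpha$-branch.  If $b$ witnessed
$\alpha\in D(A,\id)$ for some $\alpha\in S$, then all proper initial
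segments of $b$ would lie in $V[G\cap M_\alpha]$, and so would $b$.
Thus $D(A,\id)$ misses $S$, which is stationary in $V[G]$.
\end{proof}

We may assume that GCH holds from $\kappa$ on, and then any double
successor $\theta\geq\kappa^{++}$ satisfies the hypothesis.  This
proves Theorem~\ref{more}(e).

\section{Trees of height $\omega_1$} \label{omegaone}

Aronszajn trees always exist at $\aleph_1$, so by Theorem~\ref{old}(a)
the implication from (iii) to (ii) in Theorem~\ref{main} can fail
there.  We first determine which cardinal arithmetic is compatible
with this failure.  The argument is the one by which Foreman, Magidor
and Shelah~\cite{FMS} derive $2^{\aleph_1}=\aleph_2$ from Martin's
maximum.

\begin{proposition}
Unless $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$, there is a semi-proper
$(\aleph_2,\aleph_1)$-tree.
\end{proposition}

\begin{proof}
By Theorem~\ref{old}(b) we may assume
$2^{\aleph_0}=2^{\aleph_1}>\aleph_2$.  Split $S^{\omega_2}_\omega$
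into stationary sets $E_0$ and $E_1$.  For $X\sub\omega_1$ let $T_X$
be generated by the continuous increasing maps
$f:\alpha+1\to S^{\omega_2}_\omega$, $\alpha<\omega_1$, such that
$f(\xi)\in E_0$ exactly when $\xi\in X$.  The supremum of an
$\omega_1$-branch of $T_X$ determines $X$ modulo the non-stationary
ideal.  There are $2^{\aleph_1}>\aleph_2$ classes modulo this ideal,
so some $T_X$ has no $\omega_1$-branch.

By induction on $\alpha$, every shorter condition has extensions with
domain $\alpha+1$ and arbitrarily large last value.  At a limit
$\alpha$, take $N\prec H_\chi$ containing the relevant objects, with
$N\cap\omega_2=\eta$ in the set $E_i$ required at $\alpha$.  Choose
successive extensions in $N$ whose lengths tend to $\alpha$ and whose
values tend to $\eta$, and put $\eta$ on top.

Now let $f$ force that $\dot C$ is club, and let $S$ be stationary.
We may assume that the same $E_i$ is required at all points of $S$.
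Take $N$ as before, and a countable $N'\prec N$ that contains $T_X$,
$f$ and $\dot C$, with $N'\cap\omega_1=\delta\in S$ and
$\sup(N'\cap\omega_2)=\eta$.  The union of an $N'$-generic sequence of
extensions of $f$, with $\eta$ on top, is a condition forcing
$\delta\in\dot C$.  By Lemma~\ref{criterion}, $T_X$ is a semi-proper
$(\aleph_3,\aleph_1)$-tree.  Since $\aleph_2\leq2^{\aleph_0}$,
Lemma~\ref{coding}(a) finishes the proof.
\end{proof}

The implication from (ii) to (i) can fail as well.  The example is
Jensen's reshaping forcing.  That this forcing can preserve stationary
sets is due to Schindler~\cite{Sc}; we prove the case that we need.

\begin{proposition}
Assume Martin's maximum.  Then some inner model of {\rm ZFC} has a
weakly semi-proper $(\aleph_2,\aleph_1)$-tree but no semi-proper one.
\end{proposition}

\begin{proof}
Let $X$ be a set of ordinals coding $H_{\omega_3}$, and let $W=L[X]$.
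Then $W$ and $V$ have the same $H_{\omega_3}$, and
$2^{\aleph_0}=\aleph_2$ in both.  An $(\aleph_2,\aleph_1)$-tree of $W$
has at most $\aleph_2$ nodes, so whether it is semi-proper is decided
in $H_{\omega_3}$.  By Theorem~\ref{old}(a), $W$ has no semi-proper
$(\aleph_2,\aleph_1)$-tree.  Consider
\[T=\{t\in\ls{<\omega_1}{(2\times2)}:
\mbox{every $\xi\leq\lh t$ is countable in $L[t\rest\xi]$}\}.\]
Under Martin's maximum the non-stationary ideal on $\omega_1$ is
precipitous~\cite{FMS}.  If $t$ were an $\omega_1$-branch of $T$, then
applying the generic embedding to $t$ would show that $\omega_1^V$ is
countable in $L[t]$.  So $T$ has no $\omega_1$-branch in $V$ or in
$W$.

Force over $W$ with $\Col(\omega_1,\sup X)$, which is $\aleph_1$-mild.
The extension has the form $L[a]$ with $a\in\ls{\omega_1}{2}$.  Work
in $L[a]$, and let
\[P=\{p\in\ls{<\omega_1}{2}:(a\rest\lh p,\,p)\in T\}.\]
It suffices to verify the hypotheses of Lemma~\ref{criterion} for $P$,
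for then the two steps together are $\aleph_1$-mild and add an
$\omega_1$-branch to $T$.  Given $p\in P$ and an infinite
$\beta<\omega_1$, we may use the next $\omega$ bits to code a
well-ordering of type $\beta$.  After that, any continuation of length
at most $\beta+1$ is in $P$.  In particular every node has arbitrarily
long extensions.

Let $p$ force that $\dot C$ is club, and let $S$ be stationary.
Identify $\dot C$ with the set of pairs $(q,\eta)$ such that $q$
forces $\eta\in\dot C$.  Let $N_\xi$ be the Skolem hull of
$\xi\cup\{p,P,\dot C\}$ in $(L_{\omega_2}[a],\in,a)$, and let $E$ be
the club of those $\xi$ with $N_\xi\cap\omega_1=\xi$.  Fix
$\delta\in S\cap\acc E$.  By condensation the transitive collapse of
$N_\delta$ is a level of $L[a\rest\delta]$.  The hulls $N_\xi$ for
$\xi<\delta$ can be computed inside $N_\delta$, so
$E\cap\delta\in L[a\rest\delta]$.

Choose $\delta_0<\delta_1<\cdots$ in $E$ with limit $\delta$, and let
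$\delta'_n$ be the next element of $E$ after $\delta_n$.  We define
$p_n\in P\cap N_{\delta_n}$, starting from $p_0=p$.  Working in
$N_{\delta'_n}$, extend $p_n$ by $\omega$ bits coding a well-ordering
of type $\delta_n$, then by zeros up to $\delta_n$, and then by the
value $1$ at $\delta_n$.  Still in $N_{\delta'_n}$, extend further to
a condition $p_{n+1}$ that forces some ordinal in
$(\delta_n,\delta'_n)$ into $\dot C$.

Let $q=\bigcup_np_n$, so that $\lh q=\delta$.  We have
$\lh p_0+\omega<\min E$ and
$\delta_n<\lh p_{n+1}<\lh p_{n+1}+\omega<\delta'_n$.  Hence
\[\{\xi\in E\cap\delta:q(\xi)=1\}=\{\delta_n:n<\omega\}.\]
So in $L[a\rest\delta,q]$ the ordinal $\delta$ is the limit of an
$\omega$-sequence of countable ordinals, and is therefore countable.
Thus $q\in P$, and $q$ forces $\delta\in\dot C\cap S$.
\end{proof}

Martin's maximum is consistent relative to a supercompact
cardinal~\cite{FMS}, so this completes the proof of
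Theorem~\ref{more}.

\begin{thebibliography}{99}

\bibitem{Ab} U.~Abraham, Aronszajn trees on $\aleph_2$ and $\aleph_3$,
\emph{Ann. Pure Appl. Logic} 24 (1983).

\bibitem{BR} A.~M. Brodsky and A.~Rinot, Distributive Aronszajn trees,
\emph{Fund. Math.} 245 (2019); arXiv:1707.05048.

\bibitem{FMS} M.~Foreman, M.~Magidor and S.~Shelah, Martin's maximum,
saturated ideals, and non-regular ultrafilters, Part~I, \emph{Ann. of
Math.} 127 (1988).

\bibitem{HS} S.~Hachtman and D.~Sinapova, The super tree property at
the successor of a singular, \emph{Israel J. Math.} 236 (2020);
arXiv:1806.00820.

\bibitem{HM} Y.~Hayut and M.~Magidor, Destructibility of the tree
property at $\aleph_{\omega+1}$, \emph{J. Symbolic Logic} 84 (2019);
arXiv:1603.05526.

\bibitem{HRY} Y.~Hayut, A.~Rinot and Z.~You, More notions of forcing
add a square, arXiv:2607.23637.

\bibitem{HHS} A.~Hellsten, T.~Hyttinen and S.~Shelah, Potential
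isomorphism and semi-proper trees, \emph{Fund. Math.} 175 (2002).
Results are quoted from the arXiv version of December 2001.

\bibitem{Lu} P.~L\"ucke, $\Sigma^1_1$-definability at uncountable
regular cardinals, \emph{J. Symbolic Logic} 77 (2012).

\bibitem{MS} M.~Magidor and S.~Shelah, The tree property at successors
of singular cardinals, \emph{Arch. Math. Logic} 35 (1996).

\bibitem{MV} A.~Mekler and J.~V\"a\"an\"anen, Trees and
$\Pi^1_1$-subsets of ${}^{\omega_1}\omega_1$, \emph{J. Symbolic Logic}
58 (1993).

\bibitem{Mi} W.~Mitchell, Aronszajn trees and the independence of the
transfer property, \emph{Ann. Math. Logic} 5 (1972).

\bibitem{NS} M.~Nadel and J.~Stavi, $L_{\infty\lambda}$-equivalence,
isomorphism and potential isomorphism, \emph{Trans. Amer. Math. Soc.}
236 (1978).

\bibitem{Ne} I.~Neeman, The tree property up to $\aleph_{\omega+1}$,
\emph{J. Symbolic Logic} 79 (2014).

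\bibitem{Sc} R.~Schindler, Semi-proper forcing, remarkable cardinals,
and Bounded Martin's Maximum, \emph{Math. Logic Quart.} 50 (2004).

\bibitem{Shg} S.~Shelah, \emph{Cardinal Arithmetic}, Oxford University
Press, 1994.

\bibitem{Sh784} S.~Shelah, Forcing axiom failure for any
$\lambda>\aleph_1$, \emph{Arch. Math. Logic} 43 (2004);
arXiv:math/0112286.

\bibitem{Un} S.~Unger, Fragility and indestructibility II, \emph{Ann.
Pure Appl. Logic} 166 (2015).

\bibitem{We} C.~Wei\ss, The combinatorial essence of supercompactness,
\emph{Ann. Pure Appl. Logic} 163 (2012).

\end{thebibliography}

\end{document}
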